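\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On injectivity and non-injectivity of exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Behme and Lindner left open whether the law of the exponential functional of two independent L\'evy processes, together with the law of one of the processes, always determines the law of the other. We show that the answer is negative for both processes. We also find the exact moment condition which restores uniqueness: for concave $\omega$, a finite moment of $e^{\omega(|x|)}$ suffices if and only if $\int_1^\infty\omega(x)x^{-2}dx=\infty$. If the process in the exponent is compound Poisson and its largest jump size is an atom of the L\'evy measure, then the integrator is always determined if and only if all jump sizes are integer multiples of the largest one. The process in the exponent is always determined under a sharp growth condition on the characteristic exponent of the integrator.
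\end{abstract}

\section{Introduction}

Let $\xi$ and $\eta$ be independent real-valued L\'evy processes. Their {\it exponential functional} is
$$V_\infty=\int_0^\infty e^{-\xi_{s-}}\,d\eta_s,$$
provided the integral converges almost surely; Erickson and Maller \cite{EM} determined when it does. Its law is the stationary law of the generalized Ornstein-Uhlenbeck (GOU) process driven by $(\xi,\eta)$. We refer to Kuznetsov et al.~\cite{KPS}, Behme et al.~\cite{BLM} and, for $\eta_t=t$, to the survey of Minchev and Savov \cite{MS} for its properties.

Write $\cL(X)$ for the law of $X$. Fixing a process $\xi$ which drifts to $+\infty$, or a non-zero process $\eta$, gives the mappings
$$\Phi_\xi:\cL(\eta_1)\mapsto\cL(V_\infty)\qquad\mbox{and}\qquad\tilde\Phi_\eta:\cL(\xi_1)\mapsto\cL(V_\infty).$$
Their domains $D_\xi$ and $\tilde D_\eta$ consist of all laws for which the integral converges. Injectivity of $\Phi_\xi$ is classical for $\xi_t=t$, see \cite{JM}. The general problem was taken up by Behme and Lindner \cite[Thms.~5.3, 5.7]{BL}. They proved that the unknown process is determined if it has a one-sided exponential moment, and that symmetric $\eta$ are determined. They obtained injectivity of $\Phi_\xi$ on all of $D_\xi$ if $\xi$ is spectrally negative or a multiple of a Poisson process. For $\tilde\Phi_\eta$ they obtained it if $\eta$ has a Gaussian part, is a subordinator with positive drift, or is a compound Poisson subordinator whose jumps have a negative moment. They left open whether the two mappings are always injective, and whether the characteristic function $\phi_{V_\infty}$ can vanish on an interval. We know of no later progress on these questions; in \cite{BLM}, continuity of $\Phi_\xi^{-1}$ is proved with injectivity as a hypothesis.

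The following example shows how the questions are related and what kind of answer to expect.

\begin{example}\rm
Let $\xi$ be a compound Poisson process with rate $1$ and jump law $\tau$, and let $\psi_\eta$ be the characteristic exponent of $\eta$. Splitting the integral at the first jump of $\xi$ gives, as in \cite[Ex.~1.1]{BL},
\begin{equation}\label{eq-intro}
(1-\psi_\eta(u))\,\phi_{V_\infty}(u)=\int_\RR\phi_{V_\infty}(ue^{-y})\,\tau(dy).
\end{equation}
A change of $\psi_\eta$ on an interval of zeros of $\phi_{V_\infty}$ does not affect this equation. We shall see that there are never any zeros for $\tau=\frac23\delta_1+\frac13\delta_{-1}$, so that $\Phi_\xi$ is injective. For $\tau=\frac12\delta_1+\frac12\delta_2$, however, intervals of zeros do occur, and a continuum of processes $\eta$, all with finite moments of every order, produce the same law of $V_\infty$.
\end{example}

After collecting some tools in Section \ref{sec-back}, we enlarge the known range of injectivity in Section \ref{sec-inj}. Theorem \ref{thm-tail} replaces exponential moments by a logarithmic integral condition. Theorem \ref{thm-eta} shows in particular that $\tilde\Phi_\eta$ is injective whenever $\eta$ has infinite variation, a non-zero drift or a positive Blumenthal-Getoor index. Theorem \ref{thm-xi} gives injectivity of $\Phi_\xi$ for many of the usual parametric models.

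Sections \ref{sec-non1} and \ref{sec-non2} answer the open questions. Theorem \ref{thm-main1} characterizes injectivity of $\Phi_\xi$ in a class containing all compound Poisson processes with finitely many jump sizes, and Theorem \ref{thm-main2} provides subordinators $\eta$ for which $\tilde\Phi_\eta$ is not injective. In both cases the counterexamples can be given any moment $e^{\omega(|x|)}$, with $\omega$ concave, that is not excluded by Section \ref{sec-inj}. The resulting necessary and sufficient conditions are stated in Corollary \ref{cor-sharp}.

\section{Background and notation}\label{sec-back}

For a L\'evy process $X$ we write $(\gamma_X,\sigma_X^2,\nu_X)$ for its characteristic triplet, $\psi_X(u)=\log Ee^{iuX_1}$ for its characteristic exponent and $A^X$ for its generator. Compound Poisson processes are understood to have no drift. The characteristic function of a random variable $Y$ is $\phi_Y$, and $\widehat\rho(u)=\int e^{iux}\rho(dx)$. The constants $c,C>0$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

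Let $\mu=\cL(V_\infty)$. We need two facts from \cite{BL}. First, by Corollary 3.3 and Equation (4.1) there, if $f\in C_0^2(\RR)$ and $|xf'(x)|+|x^2f''(x)|\to0$ as $|x|\to\infty$, then
\begin{equation}\label{eq-stat}
\int_\RR(A^\eta f+\tilde A^\xi f)\,d\mu=0,
\end{equation}
where
\begin{align*}
\tilde A^\xi f(x)={}&-\gamma_\xi xf'(x)+\frac{\sigma_\xi^2}{2}\big(x^2f''(x)+xf'(x)\big)\\
&+\int_\RR\big(f(xe^{-y})-f(x)+xyf'(x)\one_{|y|\le1}\big)\,\nu_\xi(dy).
\end{align*}
Second, by Corollary 4.3 and Theorem 4.6 there,
\begin{align}
\psi_\eta\,\phi_{V_\infty}&\quad\mbox{is determined by $\mu$ and $\cL(\xi_1)$},\label{eq-det1}\\
\psi_{-\xi}\,\phi_{\log|V_\infty|}&\quad\mbox{is determined by $\mu$ and $\cL(\eta_1)$, if $\eta\ne0$}.\label{eq-det2}
\end{align}

We say that a positive measure $\rho$ on $\RR$, finite outside $(-1,1)$, has a {\it thin tail} if
$$\int_1^\infty\frac{\log\rho([x,\infty))}{x^2}\,dx=-\infty\quad\mbox{or}\quad\int_1^\infty\frac{\log\rho((-\infty,-x])}{x^2}\,dx=-\infty,$$
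where $\log0=-\infty$. {\it Beurling's theorem} \cite[Ch.~VII.B]{Koosis} states that a finite complex measure $\rho$ is zero if $|\rho|$ has a thin tail and $\widehat\rho$ vanishes on a set of positive Lebesgue measure.

A {\it weight} is a non-decreasing concave function $\omega:[0,\infty)\to[0,\infty)$. Weights are subadditive and satisfy $\omega(Rx)\le R\omega(x)$ for $R\ge1$. We put
$$I(\omega):=\int_1^\infty\frac{\omega(x)}{x^2}\,dx,$$
and denote by $ID^\omega$ the set of infinitely divisible laws $\cL(X_1)$ with $Ee^{\omega(|X_1|)}<\infty$. By \cite[Thm.~25.3]{Sato} this moment is finite if and only if $\int_{|x|>1}e^{\omega(|x|)}\nu_X(dx)<\infty$. Both of our counterexamples use the following regularization.

\begin{lemma}\label{lem-weight}
Let $\omega$ be a weight with $I(\omega)<\infty$. There is a Bernstein function $\Omega$ with $\Omega(0)=0$, $\Omega'(0)=1$ and $\omega(x)+\sqrt x=o(\Omega(x))$ as $x\to\infty$, such that
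\begin{equation}\label{eq-Omega}
0\le-\Omega''(x)\le\frac{2\Omega'(x)}{1+x},\quad x\ge0.
\end{equation}
Further, there is an even real function $\chi\in C_c^\infty(\RR)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, such that $\chi(u)=\int e^{iux}\check\chi(x)\,dx$ with $\check\chi$ entire and
\begin{equation}\label{eq-chi}
|\check\chi(x+iy)|\le C_Ne^{-N\Omega(|x|)}\quad\mbox{for all }N>0,\ x\in\RR,\ |y|\le4.
\end{equation}
\end{lemma}

\begin{proof}
Replace $\omega(x)$ by $\omega(x)+\sqrt x$, and then by $x\omega(1)$ on $[0,1]$. Now $\omega(x)=\int\min(x,s)\,\rho_0(ds)$ for a finite measure $\rho_0$ on $[1,\infty)$, and $I(\omega)=\int(1+\log s)\,\rho_0(ds)$. Choose a positive function $a(s)\uparrow\infty$ such that $\rho=a\rho_0$ is a probability measure with $\int\log s\,\rho(ds)<\infty$, and set $\Omega(x)=\int\frac{sx}{s+x}\,\rho(ds)$. Since $\frac{sx}{s+x}\asymp\min(x,s)$, we have $\omega=o(\Omega)$ and $I(\Omega)<\infty$. Differentiation gives \eqref{eq-Omega}. As $\Omega$ is subadditive, dominates $\log(1+x)$ and has $I(\Omega)<\infty$, the existence of $\chi$ is the existence of cut-off functions in the Beurling class of $\Omega$, combined with the Paley-Wiener theorem for that class; see Bj\"orck \cite[Sects.~1.3, 1.4]{Bjorck}.
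\end{proof}

\section{Injectivity}\label{sec-inj}

We begin with a condition on the unknown process. It is weaker than the existence of a one-sided exponential moment, and nothing is required of the competing process.

\begin{theorem}\label{thm-tail}
Let $\xi$ and $\eta$ be independent L\'evy processes such that $V_\infty$ converges. If $\nu_\eta$ has a thin tail, then $\cL(\eta_1)$ is the only preimage of $\cL(V_\infty)$ under $\Phi_\xi$. If $\eta\ne0$ and $\nu_\xi$ has a thin tail, then $\cL(\xi_1)$ is its only preimage under $\tilde\Phi_\eta$.
\end{theorem}

Since characteristic functions have no zeros near the origin, this follows from \eqref{eq-det1}, \eqref{eq-det2} and the next lemma. Determinacy results of this kind are known for finite measures, see Mitkovski and Poltoratski \cite{MP}. We include a proof of the version we need.

\begin{lemma}
Let $X$ and $Y$ be L\'evy processes with $\psi_X=\psi_Y$ on $[-2h,2h]$ for some $h>0$. If $\nu_X$ has a thin tail, then $\psi_X=\psi_Y$ on $\RR$.
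\end{lemma}

\begin{proof}
We may assume that the right tail is thin. The function $\psi_X(u)-\frac1{2h}\int_{-h}^h\psi_X(u+v)\,dv$ is the Fourier transform of the finite positive measure
$$\rho_X(dx)=\frac{\sigma_X^2h^2}{6}\,\delta_0(dx)+\Big(1-\frac{\sin hx}{hx}\Big)\nu_X(dx).$$
Hence $\widehat\rho_X=\widehat\rho_Y$ on $[-h,h]$. Let $\lambda_n$ be the symmetric probability measure with density proportional to $(t^{-1}\sin\frac{ht}{2n})^{2n}$. Its Fourier transform is supported in $[-h,h]$, so $\rho_X*\lambda_n=\rho_Y*\lambda_n$. Also $\lambda_n(\{|t|>4n/h\})\le2(2\sin1)^{-2n}\le2e^{-n}$. Taking $n=\lfloor hx/4\rfloor$, we get for large $x$
$$\tfrac12\rho_Y([2x,\infty))\le(\rho_X*\lambda_n)([2x,\infty))\le\rho_X([x,\infty))+Ce^{-cx}.$$
Thus $|\rho_X-\rho_Y|([2x,\infty))\le Ce^{-\min(w(x),cx)}$ with $w(x)=-\log\rho_X([x,\infty))$. We claim that $\int_1^\infty\min(w(x),cx)x^{-2}dx=\infty$. This is clear if $w(x)<cx$ eventually. Otherwise $w(x_j)\ge cx_j$ for a sequence $x_j\to\infty$, and each interval $[x_j,2x_j]$ contributes at least $c/2$. Beurling's theorem now gives $\rho_X=\rho_Y$. So $\sigma_X^2=\sigma_Y^2$ and $\nu_X=\nu_Y$, and then also $\gamma_X=\gamma_Y$.
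\end{proof}

Next we give conditions on the known process. Put $\psi_\eta^*(u)=\sup_{|v|\le u}|\psi_\eta(v)|$.

\begin{theorem}\label{thm-eta}
The mapping $\tilde\Phi_\eta$ is injective on $\tilde D_\eta$ if
\begin{equation}\label{eq-growth}
\int_1^\infty\frac{\log^+\psi^*_\eta(e^t)}{t^2}\,dt=\infty.
\end{equation}
The same holds if $\eta\neq0$ is a compound Poisson subordinator such that $\int_1^\infty t^{-2}\log\nu_\eta((0,e^{-t}])\,dt=-\infty$.
\end{theorem}

If \eqref{eq-growth} fails, then $\psi^*_\eta(u)=O(u^\eps)$ as $u\to\infty$ for all $\eps>0$, by monotonicity. In that case $\sigma_\eta^2=0$, $\int_{|x|\le1}|x|^\eps\nu_\eta(dx)<\infty$ for all $\eps>0$, and the drift of $\eta$ is zero. Every other L\'evy process satisfies \eqref{eq-growth}.

\begin{proof}[Proof of Theorem \ref{thm-eta}]
Assume \eqref{eq-growth} and let $\cL(\xi_1)\in\tilde D_\eta$. By \eqref{eq-det2} and Beurling's theorem it suffices to show that $\log|V_\infty|$ has a thin left tail. Set
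$$\Theta(r)=\sigma_\eta^2r^{-2}+\int_\RR\min(1,x^2r^{-2})\,\nu_\eta(dx).$$
By the Le Cam-Esseen inequality \cite[Ch.~III]{Petrov}, an infinitely divisible law gives mass at most $C\Theta_0(r)^{-1/2}$ to $[-r,r]$, where $\Theta_0$ is formed in the same way from its own triplet and $C$ is absolute. Given $\xi$, the law of $V_\infty$ is infinitely divisible, and by \cite[Thm.~3.10]{Sato07}
$$\Theta_0(r)=\int_0^\infty\Theta(re^{\xi_s})\,ds\ge e^{-2}T\,\Theta(r),\qquad T:=\inf\{s:\xi_s>1\}.$$
Since $P(T\le t)\le Ct$, we have $ET^{-1/2}<\infty$ and so $\mu([-r,r])\le C\Theta(r)^{-1/2}$. This gives the claim unless
\begin{equation}\label{eq-Theta}
\int_1^\infty t^{-2}\log^+\Theta(e^{-t})\,dt<\infty.
\end{equation}

Assume \eqref{eq-Theta}. Then $\Theta(r)=O(r^{-1/4})$ as $r\to0$, so $\sigma_\eta^2=0$ and $\int_{|x|\le1}|x|^{1/2}\nu_\eta(dx)<\infty$. The drift $\gamma_\eta^0$ cannot vanish, since otherwise
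$$\psi_\eta^*(u)\le\int_\RR\min(2,u|x|)\,\nu_\eta(dx)\le2\Theta(u^{-2})+C,\quad u\ge1,$$
contradicting \eqref{eq-growth}. Apply \eqref{eq-stat} to $f(x)=h(x)\arctan(x/r)$, where $r\le1$ and $0\le h\in C_c^\infty(\RR)$ equals $1$ on $[-1,1]$. The functions $f$, $xf'$ and $x^2f''$ are bounded uniformly in $r$, hence so is $\tilde A^\xi f$. Moreover,
$$|A^\eta f-\gamma_\eta^0f'|\le C\int_\RR\min(1,|y|/r)\,\nu_\eta(dy)\le Cr^{-1/2}.$$
Thus $\int f'd\mu\le Cr^{-1/2}$. As $f'\ge(2r)^{-1}\one_{[-r,r]}-C$, we obtain $\mu([-r,r])\le Cr^{1/2}$, which again gives a thin tail.

In the compound Poisson case we use, as in \cite{BL}, that $V_\infty=e^{-\xi_T}(\Delta\eta_T+V')$, where $T$ is now the first jump time of $\eta$, $V'\ge0$ and the two factors are independent. The law of $\xi_T$ is infinitely divisible, and $\log(\Delta\eta_T+V')\ge\log\Delta\eta_T$ has a thin left tail. So $\phi_{\log V_\infty}$ vanishes on no interval, and \eqref{eq-det2} applies.
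\end{proof}

For $\Phi_\xi$ we use a unique continuation argument for the generator of $\xi$. Such properties of L\'evy generators go back to M.~Riesz; see Berger and Schilling \cite{BS} for a general criterion and the stable case. Part (ii) below covers gamma, stable, tempered stable, variance gamma and normal inverse Gaussian processes having positive jumps, with any drift and Gaussian part added.

\begin{theorem}\label{thm-xi}
Let $\xi$ drift to $+\infty$. Then $\Phi_\xi$ is injective on $D_\xi$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\nu_\xi$ is a positive multiple of $\delta_L$ for some $L>0$.
\item[(ii)] On $\{\pm y>0\}$, the measure $\nu_\xi$ has density $\int_{(0,\infty)}e^{-t|y|}\rho_\pm(dt)$ for positive measures $\rho_\pm$, and the support of $\rho_+$ has an accumulation point in $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq-det1} it suffices to show that $f(z)=\phi_{V_\infty}(e^z)$ cannot vanish on an interval $(a,b)$. Suppose it does. For $\varphi\in C_c^\infty((a,b))$ consider the Schwartz function $F(x)=\int\varphi(z)e^{ixe^z}dz$. Then $\int A^\eta F\,d\mu=\int\varphi(z)\psi_\eta(e^z)f(z)\,dz=0$. Further, $\int F(xe^{-y})\,\mu(dx)=\int\varphi(z)f(z-y)\,dz$ vanishes for small $|y|$, so $F$, $xF'$ and $x^2F''$ have $\mu$-integral zero. Hence \eqref{eq-stat} yields
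\begin{equation}\label{eq-ucp}
\int_\RR f(z-y)\,\nu_\xi(dy)=0,\quad z\in(a,b).
\end{equation}
In case (i), induction gives $f=0$ on $(a-nL,b-nL)$ for all $n$, contradicting $f(-\infty)=1$.

In case (ii), \eqref{eq-ucp} says that $F_+=-F_-$ on $(a,b)$, where
$$F_+(z)=\int_{-\infty}^a\!f(x)\!\int e^{-t(z-x)}\rho_+(dt)\,dx,\quad F_-(z)=\int_b^\infty\!f(x)\!\int e^{-t(x-z)}\rho_-(dt)\,dx.$$
These functions are holomorphic for $\Re z>a$ and $\Re z<b$, and bounded by $\nu_\xi((\Re z-a,\infty))$ and $\nu_\xi((-\infty,\Re z-b))$, respectively. So $F_+$ extends to a bounded entire function tending to $0$ at $+\infty$, and is therefore zero. By uniqueness of Laplace transforms, the analytic function $t\mapsto\int_0^\infty e^{-tx}f(a-x)\,dx$ vanishes on the support of $\rho_+$, hence identically. Thus $f=0$ on $(-\infty,a)$, which is again impossible.
\end{proof}

\section{Non-injectivity of $\Phi_\xi$}\label{sec-non1}

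\begin{theorem}\label{thm-main1}
Let $\xi$ be a compound Poisson process drifting to $+\infty$, and suppose that $\nu_\xi((L,\infty))=0<\nu_\xi(\{L\})$ for some $L>0$. Then $\Phi_\xi$ is injective if and only if $\nu_\xi$ is concentrated on $L\ZZ$. More precisely:
\begin{enumerate}
\item[(a)] If $\nu_\xi(\RR\setminus L\ZZ)=0$, then $\phi_{V_\infty}$ has no real zeros for any $\cL(\eta_1)\in D_\xi$.
\item[(b)] If $\nu_\xi(\RR\setminus L\ZZ)>0$ and $\omega$ is a weight with $I(\omega)<\infty$, then there are pairwise different laws $\cL(\eta_1^{(t)})\in D_\xi\cap ID^\omega$, $t\in[0,1]$, with the same image under $\Phi_\xi$. The characteristic function of this image vanishes on an interval.
\end{enumerate}
\end{theorem}

By a linear time change we may assume that $\tau:=\nu_\xi$ is a probability measure. Put $p=\tau(\{L\})$ and let $(S_m)_{m\ge0}$ be a random walk with step law $\tau$ and $S_0=0$. Its mean is finite and positive, so $D_\xi$ contains all infinitely divisible laws with finite $\log^+$-moment \cite[Thm.~2]{EM}. For such a law write $q=-\psi_\eta$ and $\phi_q=\phi_{V_\infty}$, and set
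$$\Pi_m(u)=\prod_{i=0}^m\frac1{1+q(ue^{-S_i})},\qquad a_q(u)=\sum_{m\ge1}E[\Pi_m(u);S_m=L].$$
Note that $|\Pi_m(u)|\le1$ for real $u$. By \eqref{eq-intro}, $\phi_q$ is a bounded solution of
\begin{equation}\label{eq-fix}
(1+q(u))f(u)=\int_\RR f(ue^{-y})\,\tau(dy),\quad u>0,\qquad f(0+)=1.
\end{equation}
Iteration shows that every bounded measurable solution equals $\lim_mE\Pi_m(u)$, so there is only one. It also gives
\begin{equation}\label{eq-cont}
|\phi_{q}(u)-\phi_{\tilde q}(u)|\le E\min\Big\{2,\sum_{i\ge0}|q-\tilde q|(ue^{-S_i})\Big\}.
\end{equation}
In particular, if $q-\tilde q\to0$ locally uniformly while $|q-\tilde q|(u)\le C|u|^{1/2}$, then $\phi_q-\phi_{\tilde q}\to0$ locally uniformly.

To prove (b) we first produce a single zero and then widen it to an interval. Room for the second step is provided by the symmetric exponents
$$b_\delta(u)=\int_\RR(1-\cos ux)\,|x|^{-3/2}e^{-\Omega(\delta|x|)/2}\,dx,\quad\delta\ge0,$$
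with $\Omega$ from Lemma \ref{lem-weight}. They satisfy $0\le b_\delta(u)\le b_0(u)=C|u|^{1/2}$.

The first step is the following lemma. Its proof uses a principle familiar from Lee-Yang theory (see e.g.\ \cite{LPRS}): a counting variable with large non-Gaussian fluctuations has a generating function with zeros close to $1$. The counting variable is realized by a non-negative trigonometric polynomial with lacunary frequencies, in the spirit of Riesz products.

\begin{lemma}\label{lem-zero}
Suppose that $\tau(\RR\setminus L\ZZ)>0$. There are $\beta,u_0>0$ and a compound Poisson process with two-sided exponential moments and characteristic exponent $-q^*$ such that the following holds. The function $q^*$ extends holomorphically to $\{\Re u>0\}$, with
\begin{equation}\label{eq-sector}
|u\,(q^*)'(u)|\le C\min(|u|,|u|^{-1}),\quad|\arg u|\le\pi/4,
\end{equation}
and for $q=q^*+\beta b_0$ we have
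$$\phi_q(u_0)=0,\qquad\phi_q(u_0e^{-L})\ne0,\qquad a_q(u_0)\ne0.$$
\end{lemma}

\begin{proof}
(i) {\it An occupation time.} For large $\kappa$ define $M>0$ by $1+M=\int e^{\kappa y}\tau(dy)\ge pe^{\kappa L}$. Under $\tilde P$ let the walk have step law $\tilde\tau(dy)=e^{\kappa y}\tau(dy)/(1+M)$. The number $\theta=\tilde\tau(\RR\setminus L\ZZ)$ is positive and tends to $0$ as $\kappa\to\infty$. Put $n=\lceil1/\theta\rceil$,
$$X_\kappa=\frac1n\#\big\{m\ge0:S_m\in\{0,L,\ldots,(n-1)L\}\big\},$$
and $\zeta=1+\max\{m:S_m\le3nL/2\}$, so that $X_\kappa\le\zeta/n$. The maximal inequality for the $\tilde P$-supermartingale $e^{-\kappa S_m}$ gives
$$\tilde P(\zeta>m)\le e^{3\kappa nL/2}(1+M)^{-m}\le(p^{-1}e^{-\kappa L/4})^m,\quad m\ge2n.$$
Hence for every $C$,
\begin{equation}\label{eq-zeta}
\tilde E[e^{C\zeta/n};\zeta>2n]\to0,\quad\kappa\to\infty.
\end{equation}
Suppose that $\zeta\le2n$. If the first $2n$ steps lie in $L\ZZ$, then the walk cannot skip a point of $L\ZZ$ on its way up, so $X_\kappa\ge1$. If exactly one of these steps is outside $L\ZZ$ and its index is at most $n/2$, then $X_\kappa\le1/2$. The probabilities of these two events tend to $e^{-2}$ and $e^{-2}/2$.

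Thus, along a sequence $\kappa\to\infty$, the $X_\kappa$ converge in law to a non-constant variable $X\in[0,2]$, and $\tilde Ee^{sX_\kappa}\to Ee^{sX}$ locally uniformly in $s\in\mathbb C$. The limit is entire of exponential type and not of the form $e^{\alpha s}$. By Hadamard's factorization theorem it has a zero. Fix a closed disc $\DD$ around this zero with no zeros on $\partial\DD$. All estimates below are uniform in $s\in\DD$.

(ii) {\it A trigonometric polynomial.} Let $v_k=e^{-kL}$ for $0\le k<n$, and let $\Lambda$ be the set of all numbers $0$, $\pm v_k$ and $\pm v_k\pm v_l$. Define
$$T_s(x)=\Big(1+\frac{|s|^2}{2n}\Big)^{-1}\Big(1+\frac1{2n}\sum_{k=0}^{n-1}(se^{-iv_kx}+\bar se^{iv_kx})\Big)^2=:\sum_{v\in\Lambda}c_s(v)e^{-ivx},$$
and $c_s=0$ outside $\Lambda$. Then $T_s\ge0$ and $c_s(0)=1$. If $0<v=v_k\pm v_l$ with $k\le l$, then $v/2\le v_k\le v/(1-e^{-L})$. So the number of such representations of $v$ is bounded in terms of $L$, and
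\begin{equation}\label{eq-coeff}
c_s(v)=\frac sn\one_{\{v_0,\ldots,v_{n-1}\}}(v)+O(n^{-2}),\quad v>0.
\end{equation}
For large $n$ all positive elements of $\Lambda$ exceed $2e^{-3nL/2}$, so $c_s(e^{-S_m})=0$ for $m\ge\zeta$. Therefore
$$F_\kappa(s):=\tilde E\prod_{m\ge0}\Big(1-\frac{M}{1+M}c_s(e^{-S_m})\Big)^{-1}=\tilde E\exp\Big(\frac{M}{1+M}sX_\kappa+O(\zeta n^{-2})\Big).$$
By \eqref{eq-zeta} this converges to $Ee^{sX}$ uniformly on $\DD$. We now fix $\kappa$ so large that $F_\kappa$ has no zeros on $\partial\DD$ and winds around $0$ a non-zero number of times there. We also require that $|c_s(v)|\le1/2$ for $v>0$, and that
\begin{equation}\label{eq-M}
3\sum_{m\ge1}P(S_m=L)<pM.
\end{equation}

(iii) {\it Approximation of $F_\kappa$ by characteristic functions.} Let $U\ge e^{3nL/2}$ be so large that distinct points of $U\Lambda$ have distance at least $2$. Consider the compound Poisson process with L\'evy measure
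$$\nu_s(dx)=M\,T_s(Ux)\,\frac{1-\cos x}{\pi x^2}\,dx.$$
For $u\ge0$ its characteristic exponent is $-q_s(u)$, where
$$q_s(u)=M\min(1,u)-Md_s(u),\qquad d_s(u)=\sum_{v>0}c_s(v)(1-|u-Uv|)^+.$$
Thus $\Re q_s\ge M/2$ on $[1,\infty)$ and $d_s=0$ on $[0,Ue^{-3nL/2}]$. For each $y$ we have $d_s(Ue^{-y})=c_s(e^{-y})$ once $U$ is large enough. Write $\phi_s=\phi_{q_s}$. The function $\phi_0$ belonging to $q_0(u)=M\min(1,u)$ is strictly positive and does not depend on $U$. By \eqref{eq-cont}, $\phi_s\to\phi_0$ locally uniformly as $U\to\infty$.

Put $w_s=(1-\frac M{1+M}d_s)^{-1}$, so that $(1+q_s)^{-1}=w_s/(1+M)$ on $[1,\infty)$. Let $H_s(z)=e^{\kappa z}\phi_s(e^z)$ and $\sigma(z)=\min\{m:S_m\ge z\}$. Iterating \eqref{eq-fix} up to time $\sigma(z')$ and changing the measure gives
\begin{equation}\label{eq-tilt}
H_s(z)=\tilde E\Big[H_s(z-S_{\sigma(z')})\prod_{m<\sigma(z')}w_s(e^{z-S_m})\Big],\quad0\le z'\le z.
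\end{equation}
For $s=0$ the product equals $1$. Since $z'-S_{\sigma(z')}\in(-L,0]$, it follows that $H_0$ is bounded, bounded away from zero and uniformly continuous on $[0,\infty)$. Also $H_0=H_0*\tilde\tau$ there. Along a sequence $U\to\infty$, the translates $H_0(\log U+\cdot)$ therefore converge locally uniformly to a positive, bounded and continuous solution of $H=H*\tilde\tau$ on $\RR$. By the Choquet-Deny theorem \cite{CD}, every point of the support of $\tilde\tau$ is a period of such a solution. Hence $H(-S_j)=H(0)$ a.s.\ for all $j$.

Take $z=z'=\log U$ in \eqref{eq-tilt} and fix $j$; for large $U$ we have $\sigma(z)>j$. Replacing $H_s$ by $H_0$ on the right causes an error $o(1)$. By \eqref{eq-coeff}, the products over $m<\sigma(z)$ and over $m<j$ are bounded by the integrable variable $e^{C\zeta/n}$, and they agree if $\zeta\le j$. The Markov property at time $j$ now gives
\begin{align*}
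U^\kappa\phi_s(U)={}&\tilde E\Big[H_0(\log U-S_j)\prod_{m<j}w_s(Ue^{-S_m})\Big]\\
&+O\big(\tilde E[e^{C\zeta/n};\zeta>j]\big)+o(1).
\end{align*}
Letting $U\to\infty$ along the sequence and then $j\to\infty$, we see that $U^\kappa\phi_s(U)\to H(0)F_\kappa(s)$ uniformly on $\DD$. Fix $U$ so large that $s\mapsto\phi_s(U)$ has no zeros and a non-zero winding number on $\partial\DD$, and that $|\phi_s(u)|\ge c>0$ for all $s\in\DD$ and $u\in[1,e^L]$.

(iv) {\it Smoothing.} Let $\Gamma_j$ be gamma distributed with integer shape $j$ and mean $1$. Discard the jumps with modulus outside $[1/j,j]$ and multiply the remaining ones by independent copies of $\Gamma_j$. The resulting compound Poisson process has exponential moments and exponent $-q^*_{s,j}$, where
$$q^*_{s,j}(u)=\int_{1/j\le|x|\le j}\big(1-(1-iux/j)^{-j}\big)\,\nu_s(dx).$$
This function is holomorphic for $\Re u>0$ and satisfies \eqref{eq-sector}. For real $u$ we have $|q^*_{s,j}(u)|\le C|u|^{1/2}$ uniformly in $s$ and $j$, and $q^*_{s,j}(u)=Eq_s(u\Gamma_j)+o(1)$ as $j\to\infty$. The $q_s$ are uniformly Lipschitz and constant outside a fixed compact set, so $q^*_{s,j}\to q_s$ uniformly in $s$ and $u$.

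Let $q=q^*_{s,j}+b_0/j$ with $j$ large. Then $\Re q\ge M/3$ on $[1,\infty)$. By \eqref{eq-cont}, $\phi_q$ has no zeros in $[1,e^L]$, and $s\mapsto\phi_q(U)$ is continuous on $\DD$ with non-zero winding number on $\partial\DD$. Hence $\phi_q(U)=0$ for some $s\in\DD$, which we fix.

Let $u_0$ be the smallest zero of $\phi_q$ among the points $Ue^{-kL}\ge1$, $k\ge0$. Then $u_1=u_0e^{-L}>1$ and $\phi_q(u_1)\ne0$. Finally,
$$(1+q(u_0))(1+q(u_1))\,a_q(u_0)=p+\sum_{m\ge2}E\Big[\prod_{i=1}^{m-1}\frac1{1+q(u_0e^{-S_i})};S_m=L\Big].$$
Since $u_0e^{-S_1}\ge1$, the factor with $i=1$ has modulus at most $3/M$. So $a_q(u_0)\ne0$ by \eqref{eq-M}.
\end{proof}

The second step adapts the classical fact that a Fourier transform which vanishes at a point can be made to vanish near that point by a small perturbation \cite[Sect.~2.6]{Rudin}. Here the perturbation has to be made in $q$, and we make it near $u_0e^{-L}$.

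\begin{proof}[Proof of Theorem \ref{thm-main1}]
(a) The walk cannot skip points of $L\ZZ$ on its way up, so it hits $L$ at a finite first time $T$. Hence $\phi_q(u)=k(u)\phi_q(ue^{-L})$ with $k(u)=E\Pi_{T-1}(u)$. If $S_1\ne L$, then the walk returns to $0$ before time $T$. The strong Markov property gives $k(u)=p/(1+q(u))+\ell(u)k(u)$ for some $\ell(u)\in\mathbb C$, so $k(u)\ne0$. Since $\phi_q(ue^{-nL})\to1$, it follows that $\phi_q(u)\ne0$. Injectivity follows from \eqref{eq-det1}.

(b) Take $q^*,\beta,u_0$ from Lemma \ref{lem-zero}, and write $u_1=u_0e^{-L}$, $q=q^*+\beta b_\delta$, $\phi=\phi_q$ and $a=a_q$. Below, $\delta,\eps>0$ are small, and no constant depends on them.

(i) {\it Holomorphic bounds.} The function $x^{-3/2}e^{-\Omega(\delta x)/2}$ is completely monotone. Hence $b_\delta$ is a positive mixture of the functions $u^2/(t^2+u^2)$, $t>0$. It is holomorphic for $\Re u>0$, and $\Re b_\delta\ge0$ for $|\arg u|\le\pi/4$.

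Let $\Sigma=\sum_{i\ge0}e^{-|S_i|}$. By transience $\sup_xE\sum_ie^{-|x+S_i|}<\infty$. The Markov property then gives $E\Sigma^k\le k!\,C^k$ (Khasminskii's argument), so $Ee^{\alpha\Sigma}<\infty$ for some $\alpha\in(0,1]$. If $B$ is a small enough open disc around $u_0$, then \eqref{eq-sector} gives
$$\Re q(ue^{-y})\ge\Re q^*(|u|e^{-y})-C|\arg u|e^{-|y|}\ge-\frac\alpha4e^{-|y|}$$
for $u\in B\cup e^{-L}B$ and $y\in\RR$. On this set the $\Pi_m$ are therefore holomorphic, with
$$|\Pi_m(u)|\le W:=e^{\alpha\Sigma/2},\qquad E[W\Sigma]<\infty.$$
So $a$ and, by Vitali's theorem, $\phi$ are holomorphic and bounded there, uniformly in $\delta$. As $\delta\to0$, the values $\phi(u_0)$, $\phi(u_1)$ and $a(u_0)$ converge to those in Lemma \ref{lem-zero}. After shrinking $B$ we thus have $|a|\ge c$ on $B$ and $|\phi(u_1)|\ge c$. Given $\eps$, we choose $\delta$ such that
\begin{equation}\label{eq-delta}
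0<\delta\le\eps e^{-L}\quad\mbox{and}\quad|\phi(u_0)|\le\eps.
\end{equation}

(ii) {\it Norms.} If $g=\widehat\rho$ for a complex measure $\rho$, put $\|g\|_\eps=\int e^{\Omega(\eps|x|)}|\rho|(dx)$. This is the norm of a unital Banach algebra. It increases with $\eps$, and $\|g(\lambda\,\cdot)\|_\eps=\|g\|_{\lambda\eps}$ for $\lambda>0$. Let $\chi_\eps(u)=\chi((u-u_0)/\eps)$, which is supported in $J=[u_0-2\eps,u_0+2\eps]$. By \eqref{eq-chi} and Cauchy's estimate for $\check\chi'$, we have $\|\chi_\eps\|_{4\eps}\le C$ and $\|(\cdot-u_0)\chi_{2\eps}\|_{4\eps}\le C\eps$. Since $\chi_{2\eps}=1$ on $J$, expansion in a power series shows that
\begin{equation}\label{eq-holo}
\|\chi_\eps\,(g-g(u_0))\|_{4\eps}\le C\eps\sup_B|g|\quad\mbox{for $g$ holomorphic on $B$}.
\end{equation}
If $g=\widehat\rho$ is supported in $J$, then $g=g\chi_{2\eps}$. By subadditivity of $\Omega$, $\rho$ then has a density with
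\begin{equation}\label{eq-density}
|\rho(x)|\le C\eps\,\|g\|_\eps\,e^{-\Omega(\eps|x|)}.
\end{equation}

(iii) {\it Widening the zero.} For continuous $h$ supported in $J$ put
$$\cR h(u)=\sum_{m\ge0}E\big[\Pi_m(u)\,h(ue^{L-S_m})\big],\quad u>0.$$
Since the walk drifts to $+\infty$, $\cR h$ is bounded and $\cR h(0+)=0$. Conditioning on $S_1$ shows that $f:=\phi+\cR h$ satisfies
\begin{equation}\label{eq-source}
(1+q(u))f(u)-h(e^Lu)=\int_\RR f(ue^{-y})\,\tau(dy),\qquad f(0+)=1.
\end{equation}
On $J$ we have $\cR h=ah+\cR'h$, where $\cR'$ is defined like $\cR$, but with the expectations restricted to $\{0<|S_m-L|\le C\eps\}$. By dominated convergence,
$$\vartheta_\eps:=\sum_{m\ge0}E[W;0<|S_m-L|\le C\eps]\to0,\quad\eps\to0.$$
Define $h_0=-\chi_\eps\phi/a$ and $h_{k+1}=-\chi_\eps(\cR'h_k)/a$. By \eqref{eq-delta} and \eqref{eq-holo}, $\|h_0\|_{4\eps}\le C\eps$ and $\|\chi_\eps\Pi_m/a\|_{4\eps}\le CW$. Using $k\geq1$ independent copies of the walk, $h_k$ is obtained by taking expectations and summing over $m_0,\ldots,m_{k-1}$ the functions
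$$u\mapsto(-1)^kh_0(\lambda_ku)\prod_{i=0}^{k-1}\big(\chi_\eps\Pi^{(i)}_{m_i}/a\big)(\lambda_iu)\,\one_{\{0<|S^{(i)}_{m_i}-L|\le C\eps\}},$$
where $\lambda_0=1$ and $\lambda_{i+1}=\lambda_i\exp(L-S^{(i)}_{m_i})$. Such a function can be non-zero at $u$ only if all $\lambda_iu$ lie in $J$, which forces all $\lambda_i\le2$. Hence $\|h_k\|_{2\eps}\le(C\vartheta_\eps)^k\|h_0\|_{4\eps}$.

For small $\eps$ the series $h=\sum_kh_k$ therefore converges, with $\|h\|_{2\eps}\le C\eps$ and $h=-\chi_\eps(\phi+\cR'h)/a$. For this $h$,
\begin{equation}\label{eq-flat}
f=0\quad\mbox{on }[u_0-\eps,u_0+\eps].
\end{equation}

(iv) {\it The L\'evy processes.} For $u\in J$ we have $f(e^{-L}u)=\phi(u_1)+r(u)$, where
\begin{align*}
r(u)={}&\chi_{2\eps}(u)\big(\phi(e^{-L}u)-\phi(u_1)\big)\\
&+\sum_{m\ge0}E\big[\chi_{2\eps}(u)\Pi_m(e^{-L}u)\,h(ue^{-S_m});|S_m|\le\log2\big].
\end{align*}
By \eqref{eq-holo}, $\|r\|_\eps\le C\eps+CE[W\Sigma]\,\|h\|_{2\eps}\le C\eps$. So $g=h/(\phi(u_1)+r)$ is supported in $J$, has $\|g\|_\eps\le C\eps$, and satisfies $g(e^Lu)f(u)=h(e^Lu)$. Put
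$$e_t(u)=-g(e^Lu)+t\eps\chi_{\eps/2}(u),\quad t\in[0,1].$$
By \eqref{eq-source} and \eqref{eq-flat}, the same function $f$ solves \eqref{eq-fix} with $q+e_t$ in place of $q$, for every $t$.

It remains to see that $-(q+e_t)$ is the restriction of a suitable characteristic exponent to $[0,\infty)$. By \eqref{eq-density}, $e_t$ is the Fourier transform of a function $\rho_t$ with
$$|\rho_t(x)|\le C\eps^2e^{-\Omega(\eps e^{-L}|x|)}\le C\eps^{1/2}|x|^{-3/2}e^{-\Omega(\delta|x|)/2}.$$
Here we used $e^{-\Omega(y)/2}\le Cy^{-3/2}$ and \eqref{eq-delta}. The L\'evy measure $\nu$ belonging to $q$ is at least $\beta|x|^{-3/2}e^{-\Omega(\delta|x|)/2}dx$. For small $\eps$, the measure $\nu^{(t)}(dx)=\nu(dx)-2\Re\rho_t(x)\,dx$ thus satisfies $0\le\nu^{(t)}\le2\nu$. Since $e_t$ vanishes on $(-\infty,0]$,
$$\int_\RR(1-e^{iux})\,\nu^{(t)}(dx)=q(u)+e_t(u),\quad u\ge0.$$
Let $\eta^{(t)}$ be the driftless L\'evy process of finite variation with L\'evy measure $\nu^{(t)}$. These processes have different exponents. Their laws lie in $D_\xi\cap ID^\omega$, because $\Omega(\delta x)\ge\delta\Omega(x)$, $\omega=o(\Omega)$ and $\omega(x)=o(x)$. By uniqueness in \eqref{eq-fix}, all their exponential functionals have characteristic function $f$ on $(0,\infty)$, and hence the same law.
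\end{proof}

We do not obtain a characterization of injectivity of $\Phi_\xi$ for arbitrary $\xi$. For instance, compound Poisson processes with uniformly distributed positive jumps are covered by neither Theorem \ref{thm-xi} nor Theorem \ref{thm-main1}.

\section{Non-injectivity of $\tilde\Phi_\eta$}\label{sec-non2}

For $\tilde\Phi_\eta$ we prescribe the Laplace transform of $V_\infty$ and check that the resulting candidate for the Laplace exponent of $\eta$ is a Bernstein function. Behme et al.~\cite[Sect.~4]{BLM} study the positive laws in the range of $\Phi_\xi$ from this point of view. We choose a Laplace transform which has compact spectrum as a function of $\log u$, so that it does not detect high-frequency changes of $\nu_\xi$.

\begin{theorem}\label{thm-main2}
Let $\omega$ be a weight with $I(\omega)<\infty$. There is a subordinator $\eta$ with
$$|\psi_\eta(u)|\ge e^{\omega(\log u)}\quad\mbox{for all large }u,$$
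and there are pairwise different compound Poisson laws $\cL(\xi_1^{(t)})\in\tilde D_\eta\cap ID^\omega$, $t\in[0,1]$, which have the same image under $\tilde\Phi_\eta$.
\end{theorem}

For the proof we need some auxiliary functions. With $\Omega$ from Lemma \ref{lem-weight} and $N\ge2$, put
$$\ell(x)=\Omega'(|x|)e^{-\Omega(|x|)},\qquad k(x)=\begin{cases}e^{-\Omega(|x|)},&x\le0,\\ \Omega'(x)e^{-N\Omega(x)},&x\ge0,\end{cases}$$
and $G(x)=\int_x^\infty k(y)\,dy$. The restriction of $\ell$ to $(0,\infty)$ is a probability density with tail $e^{-\Omega}$, and we set
$$m(x)=\int_0^\infty\big(G(x-y)-G(x)\big)\ell(y)\,dy=\int_0^\infty k(x-y)e^{-\Omega(y)}\,dy.$$
Call a positive function $w$ {\it moderate} if $w(x+t)\le Cw(x)e^{C\Omega(|t|)}$ for all $x,t\in\RR$.

\begin{lemma}\label{lem-model}
Fix $N$ large enough. Then $\ell,k,G,m$ are moderate, $m(x)\asymp e^{-\Omega(|x|)}$, and
\begin{equation}\label{eq-Delta}
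\Delta:=m'G+mk\asymp\ell G,\qquad mk\le C\ell G.
\end{equation}
The functions $k$ and $m'$ are Lipschitz, and almost everywhere
\begin{equation}\label{eq-der}
k\le C\min(G,m),\quad|k'|\le C\min(k,\ell),\quad|m'|+|m''|\le C\ell,\quad\ell\le Cm.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-Omega}, $\Omega'$ decreases and $(1+x)^2\Omega'(x)$ increases. Hence
$$\Omega'(x+t)\ge(1+t)^{-2}\Omega'(x)\quad\mbox{and}\quad\Omega'(x/2)\le4\Omega'(x),\quad x,t\ge0.$$
With subadditivity of $\Omega$, this shows that $\ell$ and $k$ are moderate. So is $G$, since $G\asymp1$ on $(-\infty,0]$ and $G=N^{-1}e^{-N\Omega}$ on $[0,\infty)$. Next,
$$m(x)=\int_0^\infty e^{-\Omega(|x|+t)-\Omega(t)}\,dt+\one_{x>0}\int_0^xk(t)e^{-\Omega(x-t)}\,dt.$$
The first term is comparable to $e^{-\Omega(|x|)}$. The second is at most $e^{-\Omega(x)}\int_0^\infty\Omega'e^{-(N-1)\Omega}dt\le e^{-\Omega(x)}$. So $m(x)\asymp e^{-\Omega(|x|)}$ uniformly in $N$, and $m$ is moderate. We have
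$$m'(x)=\int_0^\infty k'(x-y)e^{-\Omega(y)}\,dy=k(x)-\int_0^\infty k(x-y)\ell(y)\,dy.$$
On $(-\infty,0)$ we have $k'=\ell$, so the first expression gives $m'\asymp\ell$. Also $mk\le Ce^{-2\Omega(|x|)}\le C\ell$ there. This proves \eqref{eq-Delta} for $x\le0$.

For $x\ge0$, splitting the integral at $y=x/2$ gives
\begin{equation}\label{eq-split}
\int_0^\infty k(x-y)\ell(y)\,dy\le k(x/2)+\Omega'(x/2)m(x)\le C\ell(x),
\end{equation}
where we used $N\Omega(x/2)\ge\Omega(x)$. Thus $|m'|\le C\ell$ and $mk=N\Omega'mG\asymp N\ell G$ on $[0,\infty)$, with constants independent of $N$. This proves \eqref{eq-Delta} for large $N$.

The bounds in \eqref{eq-der} on $k$, $k'$ and $\ell$ follow from the definitions and \eqref{eq-Omega}. Finally $m''(x)=k'(x)-\int_0^\infty k'(x-y)\ell(y)\,dy$. This is $O(\ell(x))$, by monotonicity of $\ell$ for $x<0$ and by \eqref{eq-split} for $x>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main2}]
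(i) {\it Smoothing.} Let $K$ be the even probability density proportional to $\check\chi^2$. It is entire, satisfies \eqref{eq-chi}, and its Fourier transform is supported in $[-4,4]$. For bounded $f$ and $R\ge1$ define the entire function
$$f_R(z)=\int_\RR K(z-t)f(t/R)\,dt.$$
Suppose that $f$ is Lipschitz and $|f'|\le Cw$ with $w$ moderate. Then
$$|f((x-t)/R)-f(x/R)|\le CR^{-1}|t|\,e^{C\Omega(|t|)}w(x/R).$$
Since $\int K(t+iy)\,dt=1$, we obtain, uniformly for $z=x+iy$ with $|y|\le\pi$,
\begin{equation}\label{eq-smooth}
f_R(z)=f(x/R)+O\big(R^{-1}w(x/R)\big).
\end{equation}
The same holds with $K*K$ in place of $K$. By \eqref{eq-der}, the function $r=K*G_R-G_R$ therefore satisfies
\begin{equation}\label{eq-r}
r(z)=O\big(R^{-1}m(x/R)\big),\qquad Rr'(z)=O\big(R^{-1}\ell(x/R)\big).
\end{equation}

(ii) {\it The subordinator.} By \eqref{eq-der} and \eqref{eq-smooth}, $G_R(z)=G(x/R)(1+O(R^{-1}))$ in the strip $|y|\le\pi$, and likewise for $k$ and $m$. For large $R$, the function $Q=(m_R+r)/G_R$ is thus holomorphic in the strip and positive on $\RR$, with
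\begin{equation}\label{eq-Q}
Q(z)=\frac{m(x/R)}{G(x/R)}\big(1+O(R^{-1})\big).
\end{equation}
By \eqref{eq-Delta}, \eqref{eq-der}, \eqref{eq-smooth} and \eqref{eq-r},
$$RG_R^2Q'=\big((m')_R+Rr'\big)G_R+(m_R+r)k_R=\Delta(x/R)\big(1+O(R^{-1})\big).$$
Fix $R$ so large that $\Re Q'>0$ in the strip. Then $\Im Q(x+iy)=\int_0^y\Re Q'(x+iv)\,dv>0$ for $0<y<\pi$.

So $u\mapsto Q(\log u)$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, is positive on $(0,\infty)$ and maps the upper half-plane into itself. It tends to $0$ as $u\to0$, by \eqref{eq-Q}. A function with these properties is a complete Bernstein function \cite[Thm.~6.2]{SSV}. Hence there is a subordinator $\eta$ with $Ee^{-u\eta_1}=e^{-Q(\log u)}$. For large $x$, \eqref{eq-Q} gives
$$|\psi_\eta(e^x)|=|Q(x-i\pi/2)|\ge ce^{(N-1)\Omega(x/R)}\ge ce^{\Omega(x)/R}\ge e^{\omega(x)}.$$

(iii) {\it The processes $\xi^{(t)}$.} Let $\xi^{(t)}$ be compound Poisson with L\'evy measure
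$$\nu^{(t)}(dy)=R^{-1}\ell(y/R)\one_{y>0}\,dy+K(y)(1+t\cos9y)\,dy,\quad t\in[0,1].$$
These laws are pairwise different. They lie in $ID^\omega$, since $\omega(Ry)\le R\omega(y)=o(\Omega(y))$. The second summand is symmetric, so $0<E\xi_1^{(t)}<\infty$. The Fourier transform of $K(y)\cos9y$ vanishes on $[-5,5]$. Hence this function has integral zero, and its convolution with $K$, and so with $G_R$, vanishes. It follows that $\nu^{(t)}(\RR)=2$ and
\begin{equation}\label{eq-GR}
\int_\RR G_R(x-y)\,\nu^{(t)}(dy)=2G_R(x)+m_R(x)+r(x)=(2+Q(x))G_R(x)
\end{equation}
for every $t$.

Let $T_1<T_2<\ldots$ be the jump times of $\xi^{(t)}$, $T_0=0$ and $S_j=\xi^{(t)}_{T_j}$. The exponential functional is $V^{(t)}=\sum_{j\ge0}e^{-S_j}(\eta_{T_{j+1}}-\eta_{T_j})\in[0,\infty]$. Iterating \eqref{eq-GR} and using $S_j\to\infty$ and bounded convergence, we get
$$\frac{G_R(x)}{G_R(-\infty)}=E\prod_{j\ge0}\frac{2}{2+Q(x-S_j)}=E\exp\big(-e^xV^{(t)}\big),\quad x\in\RR.$$
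Letting $x\to-\infty$ shows that $V^{(t)}<\infty$ a.s., so $\cL(\xi_1^{(t)})\in\tilde D_\eta$. The left-hand side does not depend on $t$, so neither does $\cL(V^{(t)})$.
\end{proof}

Combining the positive and negative results, we find that a single integral test governs all three conditions.

\begin{corollary}\label{cor-sharp}
For a weight $\omega$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_1^\infty\omega(x)x^{-2}\,dx=\infty$.
\item[(ii)] $\Phi_\xi$ is injective on $D_\xi\cap ID^\omega$ for every $\xi$ drifting to $+\infty$.
\item[(iii)] $\tilde\Phi_\eta$ is injective on $\tilde D_\eta\cap ID^\omega$ for every non-zero $\eta$.
\item[(iv)] $\tilde\Phi_\eta$ is injective on $\tilde D_\eta$ for every $\eta$ with $|\psi_\eta(u)|\ge e^{\omega(\log u)}$ for all large $u$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). By Markov's inequality, the L\'evy measure of any law in $ID^\omega$ has a thin tail, so Theorem \ref{thm-tail} gives (ii) and (iii). Theorem \ref{thm-eta} gives (iv). If (i) fails, then (ii) fails by Theorem \ref{thm-main1} with $\nu_\xi=\delta_1+\delta_2$, and (iii) and (iv) fail by Theorem \ref{thm-main2}.
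\end{proof}

For example, for either mapping a finite moment of $\exp(|x|/\log^\alpha(e+|x|))$, $\alpha>0$, guarantees uniqueness if and only if $\alpha\le1$.

\end{document}
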